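\documentclass[aps,prl,preprint,nofootinbib]{revtex4}

\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bX}{\bm X}
\newcommand{\bY}{\bm Y}
\newcommand{\bZ}{\bm Z}
\newcommand{\bU}{\bm U}
\newcommand{\bV}{\bm V}
\newcommand{\bW}{\bm W}
\newcommand{\bx}{\bm x}
\newcommand{\bu}{\bm u}
\newcommand{\bb}{\bm b}
\newcommand{\beps}{\bm\varepsilon}
\newcommand{\balpha}{\bm\alpha}
\newcommand{\Cov}{\mathbf\Sigma}
\newcommand{\tr}{^{\intercal}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\GC}{\mathcal F_{\bY\to\bX\mid\bZ}}
\newcommand{\TE}{\mathcal T_{\bY\to\bX\mid\bZ}}

\begin{document}

\title{Granger causality and transfer entropy measure the same change of scale for Gaussian variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\emph{Granger causality} compares the errors of two linear predictions of a time series, while \emph{transfer entropy} compares two conditional entropies. Barnett, Barrett and Seth showed that for jointly Gaussian processes the first is exactly twice the second. The usual proofs rest on the closed form of the Gaussian entropy. Here we give a proof in which no entropy is evaluated. One prediction error is distributed as a linear image of the other; transfer entropy is the log-Jacobian of this map, and Granger causality counts the same Jacobian twice. The argument gives the full multivariate, conditional theorem, and requires neither stationarity nor linearly independent regressors.
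\end{abstract}

\maketitle

How much does the history of one process tell us about the next value of another? Granger causality (G-causality) \cite{Granger69,Geweke82} answers this question by the reduction in the error of a linear prediction, and transfer entropy \cite{Schreiber00,Kaiser02} by the reduction in a conditional entropy. Links between the two points of view go back to Granger and Geweke (see \cite{Amblard12} for the history). Barnett, Barrett and Seth \cite{BBS09} proved that for Gaussian processes G-causality is twice the transfer entropy, whatever the dimensions, lags and conditioning variables. Amblard and Michel \cite{Amblard09} independently obtained corresponding results for directed information.

Both \cite{BBS09} and \cite{Amblard09} write Gaussian entropies as log-determinants and then factorize the determinant of a block matrix. The result can also be recovered, for Gaussian autoregressions, from the large-sample limit of a likelihood ratio \cite{Barnett12}. The shortest route known to us observes that the conditional distributions, or the prediction errors, are themselves Gaussian, and applies the entropy formula to them (see e.g.\ \cite{Barrett10,Ning22,Cattafesta26}). All of these arguments compute an entropy or a likelihood explicitly. In this Letter we show that this is unnecessary: it is enough to notice that the two prediction errors have the same distribution up to a linear change of scale.

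\bigskip

We keep the conventions of \cite{BBS09}. Vectors are rows, written in bold, and $\oplus$ joins them end to end. The covariance matrix of a random vector $\bX$ is $\Cov(\bX)$, so that for a constant matrix $M$
\begin{equation}
  \Cov(\bX M) = M\tr\,\Cov(\bX)\,M. \label{eq:covscale}
\end{equation}
For a discrete-time process $\bX_t$, a block of $p$ lags is written $\bX^{(p)}_{t-1} \equiv \bX_{t-1}\oplus\cdots\oplus\bX_{t-p}$.

Let $\bX_t,\bY_t,\bZ_t$ be multivariate processes with finite variances. Fix a time $t$ and lags $p,q,r$, and put
\begin{equation*}
  \bX \equiv \bX_t, \qquad
  \bU \equiv \bX^{(p)}_{t-1}\oplus\bZ^{(r)}_{t-1}, \qquad
  \bV \equiv \bX^{(p)}_{t-1}\oplus\bY^{(q)}_{t-1}\oplus\bZ^{(r)}_{t-1}.
\end{equation*}
The conditioning process $\bZ$ may be absent. The restricted and unrestricted regressions are the least-squares fits
\begin{equation}
  \bX = \balpha + \bU A + \beps, \qquad
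  \bX = \balpha' + \bV A' + \beps'. \label{eq:reg}
\end{equation}
A least-squares fit projects each component of $\bX$ orthogonally, in the inner product $\Ex(\xi\zeta)$, onto the span of the constant $1$ and the regressors. Each residual is therefore uniquely determined, \emph{has mean zero and is uncorrelated with its regressors}. We shall not need the coefficients.

The \emph{G-causality} from $\bY$ to $\bX$ given $\bZ$, in Geweke's multivariate form \cite{Geweke82,BBS09}, is\footnote{Ref.~\cite{BBS09} also expresses this quantity through partial covariances. The two forms agree. Write $\Cov(\cdot\,,\cdot)$ for cross-covariance and suppose $\Cov(\bU)$ invertible. Then $\Cov(\bU,\beps)=0$ gives $A=\Cov(\bU)^{-1}\Cov(\bU,\bX)$ and $\Cov(\beps)=\Cov(\bX,\beps)=\Cov(\bX)-\Cov(\bX,\bU)A$, which is the partial covariance; likewise for $\bV$. This plays no part in the proof.}
\begin{equation}
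  \GC \equiv \ln\frac{\det\Cov(\beps)}{\det\Cov(\beps')}. \label{eq:gc}
\end{equation}
We assume, as we must for \eqref{eq:gc} to define a real number, that both residual covariance matrices are nonsingular.

\bigskip

The entropy of a random vector $\bW$ with density $f$ is $H(\bW)\equiv-\Ex\ln f(\bW)$. The conditional entropy $H(\bX\mid\bU)$ is the entropy of the distribution of $\bX$ given $\bU=\bu$, averaged over $\bu$.\footnote{When $\bX\oplus\bU$ is a nonsingular Gaussian vector, as in \cite{BBS09}, this equals $H(\bX\oplus\bU)-H(\bU)$, because the joint density is the product of the conditional and marginal densities.} The \emph{transfer entropy} from $\bY$ to $\bX$ given $\bZ$ is
\begin{equation}
  \TE \equiv H(\bX\mid\bU) - H(\bX\mid\bV). \label{eq:te}
\end{equation}
We need only Shannon's rule for a linear change of coordinates \cite{Shannon48}. If $M$ is invertible and $\bb$ is constant, then $\bW M+\bb$ has density $f\big((\bx-\bb)M^{-1}\big)/\lvert\det M\rvert$, and so
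\begin{equation}
  H(\bW M+\bb) = H(\bW) + \ln\lvert\det M\rvert. \label{eq:entscale}
\end{equation}
In particular, translation leaves entropy unchanged.

\bigskip

We can now prove the equivalence. Suppose that the three processes are jointly Gaussian. The Gaussian characteristic function $\exp(i\,\bm s\bm\mu\tr-\tfrac12\bm s\Cov\bm s\tr)$ shows that a Gaussian distribution is determined by its mean and covariance, and that uncorrelated blocks of a Gaussian vector are independent.

Each residual is an affine function of the data, so it is jointly Gaussian with its regressors, and hence independent of them. By \eqref{eq:reg}, then, $\bX$ is distributed as a translate of $\beps$ once $\bU$ is given, and as a translate of $\beps'$ once $\bV$ is given. Thus\footnote{Both terms are finite, since the logarithm of a nonsingular Gaussian density is a quadratic polynomial and Gaussian vectors have second moments.}
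\begin{equation}
  \TE = H(\beps) - H(\beps'). \label{eq:teres}
\end{equation}
Let $M\equiv\Cov(\beps')^{-1/2}\,\Cov(\beps)^{1/2}$, with symmetric positive square roots. The Gaussian vector $\beps'M$ has mean zero and, by \eqref{eq:covscale}, covariance $\Cov(\beps)$. Hence
\begin{equation}
  \beps \ \text{ has the same distribution as } \ \beps'M. \label{eq:same}
\end{equation}
Replacing $\beps$ by $\beps'M$ in \eqref{eq:teres} and \eqref{eq:gc}, we find
\begin{align*}
  \TE &= H(\beps'M)-H(\beps') = \ln\lvert\det M\rvert, \\
  \GC &= \ln\frac{\det\big(M\tr\,\Cov(\beps')\,M\big)}{\det\Cov(\beps')} = 2\ln\lvert\det M\rvert.
\end{align*}
This proves the theorem of \cite{BBS09}: \emph{for jointly Gaussian processes of any dimensions, and for any lags,}
\begin{equation}
  \GC = 2\,\TE. \label{eq:main}
\end{equation}
The factor of $2$ arises because $M$ appears twice in \eqref{eq:covscale} and once in \eqref{eq:entscale}. For a univariate $X$, the matrix $M$ is just the ratio of the two residual standard deviations.

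\bigskip

The proof in \cite{BBS09} rests on three formulas: the residual covariance as a Schur complement, the block determinant identity, and the Gaussian entropy. The shorter known route can do without the first two, but keeps the third. The proof above uses none of them. Nor is the entropy formula concealed in \eqref{eq:same}. To derive that formula one takes a square root of the covariance, changes variables, and then evaluates Gaussian integrals to find the constant $\frac12\ln(2\pi e)$ per dimension. We apply the first two operations once, between the residuals themselves, and omit the integrals. The saving over the shorter route is modest, as it must be for so short a result, but nothing is added in exchange.

The individual ingredients are classical. The passage from orthogonality to independence is the textbook derivation of Gaussian conditional distributions \cite{Anderson03}, and \eqref{eq:teres} is the familiar identification of conditional entropy with the entropy of the prediction error (cf.\ \cite{Ning22}). Changes of variables have also been used to prove invariance of transfer entropy \cite{Kaiser02,Barrett10}. There the same map acts on both terms of \eqref{eq:te}, and its Jacobian cancels. Our contribution is only to use a map that carries one residual distribution to the other, so that its Jacobian gives both measures at once.

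\bigskip

The argument also makes plain which hypotheses matter. Stationarity was never used, and the regressors may be collinear, since their covariance was never inverted. The lags may even be infinite. In that case we project onto the closed span of $1$ and the regressors. The fitted value is still a function of the regressors, and the residual is a mean-square limit of affine functions of the data. It is therefore jointly Gaussian with, and independent of, every finite set of regressors, hence independent of the whole set. The rest of the proof is unchanged.

More generally, \eqref{eq:main} holds for any processes, Gaussian or not, such that \emph{each residual has finite entropy and is independent of its regressors, and \eqref{eq:same} holds for some invertible $M$}. These are the only consequences of Gaussianity that we used. (For other work on non-Gaussian extensions, see \cite{Hlavackova11}.)

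As an illustration we borrow a decomposition of the exponential distribution from Gaver and Lewis \cite{Gaver80}. Fix $a>1$, and let $X_t=Y_{t-1}+\eta_t$, where all the $Y_t$ and $\eta_t$ are independent. Take $\eta_t$ exponential with mean $1$, and $Y_t$ equal to $0$ with probability $1/a$ and otherwise exponential with mean $a$. For $s\ge0$,
\begin{equation*}
  \Ex\,e^{-sX_t} = \left(\frac1a+\frac{1-1/a}{1+as}\right)\frac1{1+s} = \frac1{1+as},
\end{equation*}
so the $X_t$ are independent exponential variables with mean $a$. For any $p,q\ge1$ the residuals are $\varepsilon=X_t-a$ and $\varepsilon'=\eta_t-1$. Each is independent of its regressors, and $\varepsilon$ is distributed as $a\varepsilon'$. The transfer entropy is therefore $\ln a$ and the G-causality is $2\ln a$, although the Gaussian entropy formula is false for both residuals.

For Gaussian processes, then, learning the past of $\bY$ shifts the predictive distribution of $\bX$ and shrinks it by a linear map, leaving its shape otherwise intact. Transfer entropy is the logarithm of the factor by which volumes shrink, and G-causality is the logarithm of the square of that factor.

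\end{document}
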